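# Heavy Majorana neutrinos in a thermal bath: two-loop matching and power corrections to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal width of a Majorana neutrino of mass $M$ in a Standard Model plasma of temperature $T\ll M$ is a double expansion, in the couplings and in $T/M$. We extend it in both directions. First, we compute at two loops the imaginary part of the leading Wilson coefficient of the neutrino effective field theory. This completes the $T^2/M$ term at second order in the couplings and shows that it survives when the Higgs self-coupling vanishes. Second, we obtain in closed form every power correction at first order in the couplings, with its full momentum dependence.

## 1 Introduction

A particle much heavier than the temperature of its environment decays almost as it would in vacuum. The medium adds a *thermal width*, $\Gamma$, which an effective field theory (EFT) writes as a sum of in-vacuum Wilson coefficients times thermal condensates. An important example is the heavy Majorana neutrino of thermal leptogenesis [1].

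For a neutrino of energy $k_0=\sqrt{M^2+\mathbf k^2}$ and Yukawa coupling $F$, the known result is [2–4]

$$
\Gamma=-\frac{|F|^2M^2}{8\pi k_0}\left[\lambda\frac{T^2}{M^2}+\pi^2\left(\frac{7y_t^2}{60}+\frac{G}{80}\right)\left(1+\frac{4\mathbf k^2}{3M^2}\right)\frac{T^4}{M^4}\right]. \tag{1}
$$

Here $\lambda$ is the Higgs self-coupling, $y_t$ the top Yukawa coupling and $G=3g^2+g'^2$. Expanded to order $1/M^3$, this is the width presented by Vairo in [5]. We count all Standard Model (SM) couplings alike, $\lambda\sim y_t^2\sim g^2\sim g'^2\sim g_s^2\sim\hat g^2$.

Equation (1) has been extended in two ways. Laine and Schröder computed the Higgs condensate to relative order $\hat g^2$ [3,6]. This gives the $\hat g^3T^2$ term, but only a scale-dependent part of the $\hat g^4T^2$ term, because the Wilson coefficient was known at one loop only. The rate at order $\hat g^2$ has also been reduced, for $T\sim M$, to integrals that are evaluated numerically [7,8]. For reviews see [9]. To our knowledge, neither the complete $\hat g^4T^2$ term nor the power corrections beyond $T^4$ have been given.

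The missing $\hat g^4T^2$ term matters for two reasons. In the counting $T^2\sim\hat g^2M^2$ [6], it is of the same order as the $T^4$ term in (1). Moreover, $\lambda$ is close to zero at the scales typical of leptogenesis [10], where the first term in (1) almost disappears.

In section 2 we set up the expansion. In section 3 we compute the two-loop coefficient and the complete $\hat g^4T^2$ width, eqs. (13) and (18). In section 4 we compute all terms of order $\hat g^2T^{2n}$, eq. (24). Both calculations use an idea of Caron-Huot [11]: the power corrections to a thermal spectral function are fixed by anomalous dimensions. For a related treatment of heavy-particle decays see [12].

## 2 Heavy Majorana neutrinos

The neutrino field $\psi$ couples to the lepton doublets $L_f$ and to the Higgs doublet $\phi$ through

$$
\mathcal L_{\rm int}=-F_f\,\bar L_f\tilde\phi P_R\psi+{\rm H.c.},\qquad |F|^2=\sum_f|F_f|^2 .
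$$

We work at order $|F|^2$, at zero chemical potentials and for $M\gg T\gg M_W$. We keep only the top quark among the SM Yukawa couplings. The Higgs potential is $m^2\phi^\dagger\phi+\lambda(\phi^\dagger\phi)^2$, and $m^2$ is negligible at these temperatures. Couplings and operators are renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$, with $D=4-2\epsilon$. We write $\kappa=1/(16\pi^2)$.

Let $\Pi(K)$ be $|F|^2$ times the Euclidean correlator of $\tilde\phi^\dagger L$, traced with $i\gamma\cdot K$, and let $\Pi_T$ be its thermal part. Then [3]

$$
\Gamma=\frac{1}{k_0}\,{\rm Im}\,\Pi_T\Big|_{K^2\to-M^2-i0}. \tag{2}
$$

In the free plasma

$$
\Pi(K)=4|F|^2\,T\sum_{p_n}\int\!\frac{d^3p}{(2\pi)^3}\frac{K\cdot(P-K)}{P^2(K-P)^2}. \tag{3}
$$

The thermal part follows by putting either the lepton or the Higgs boson on shell:

$$
\Pi_T=2|F|^2\int\!\frac{d^3p}{(2\pi)^3\,p}\left[n_{\rm F}\frac{\omega}{1-\omega}-n_{\rm B}\frac{2-\omega}{1-\omega}\right]_{\text{even in }\omega},\qquad \omega=\frac{2K\cdot P}{K^2}.
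$$

Here $P$ is lightlike, and $n_{\rm B}$, $n_{\rm F}$ are the Bose and Fermi distributions. Expanding in $\omega$ gives

$$
\Pi_T=-2|F|^2\langle\phi^\dagger\phi\rangle_T+|F|^2\sum_{j=2,4,\dots}\left(O_L^{\,j}-O_\phi^{\,j}\right),\qquad
O_i^{\,j}=d_i\int\!\frac{d^3p}{(2\pi)^3\,2p}\,n_i\,\omega^j . \tag{4}
$$

The number of states, antiparticles included, is $d_L=d_\phi=4$. The quantity $O_i^{\,j}$ is the condensate of the twist-two operator of spin $j$ for the species $i$, with each index contracted with $2K_\mu/K^2$.

Equation (4) is the tree-level operator product expansion. As in [3,4,11], we use this expansion at timelike $K$, where it is equivalent to the EFT, and we drop exponentially small terms. No term in (4) has a discontinuity at $K^2=-M^2$. The width comes entirely from the logarithms of $K^2$ that loops add to the coefficients.

## 3 The Higgs operator at two loops

The only gauge-invariant operator of dimension two is $\phi^\dagger\phi$. To all orders in the SM couplings, the $T^2$ term is therefore

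$$
\Pi_T=-2|F|^2\,C(\ell)\,\langle\phi^\dagger\phi\rangle_T,\qquad \ell=\ln\frac{\mu^2}{K^2}.
$$

In the EFT of [4,5] it corresponds to the operator $(a/M)\,\bar NN\phi^\dagger\phi$, where $N$ is the non-relativistic neutrino field. Its contribution to the width is

$$
\Gamma_0=\frac{2\,{\rm Im}\,a}{k_0}\langle\phi^\dagger\phi\rangle_T,\qquad {\rm Im}\,a=-|F|^2\,{\rm Im}\,C\!\left(\ln\frac{\mu^2}{M^2}+i\pi\right). \tag{5}
$$

We first need $C$ at one loop, including its constant term. We match in a constant Higgs background and in Landau gauge. Three simplifications occur:

- The vertex with one background Higgs field, one quantum Higgs field and one gauge boson vanishes by transversality.
- The one-loop lepton self-energy vanishes for any $D$.
- Corrections to the background legs are scaleless.

Only the insertion of the background on the internal Higgs line remains. By (3), a Higgs self-energy whose trace over the doublet is $\sigma(P)\,\phi^\dagger\phi$ contributes

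$$
\delta C=-\int_P\frac{K\cdot(K-P)}{P^4(K-P)^2}\,\sigma(P). \tag{6}
$$

Define $I_{ab}(K)=\int_P(P^2)^{-a}[(K-P)^2]^{-b}$. We have $I\equiv I_{11}=\kappa e^{\epsilon\ell}[1+2\epsilon+O(\epsilon^2)]/\epsilon$ and $K^2I_{21}=-(1-2\epsilon)I$. The quartic vertex gives $\sigma=6\lambda$, hence $\delta C=6\lambda(1-\epsilon)I(K)$. After subtraction,

$$
C=1+6\kappa\lambda\,(\ell+1)+O(\hat g^4), \tag{7}
$$

in agreement with [3,6].

At two loops the imaginary part depends only on the logarithms, and these follow from the renormalization group. The product $|F|^2C\,\phi^\dagger\phi$ is independent of $\mu$. The equation expressing this is homogeneous, since the renormalizable theory has no dimension-five counterterm. The operator $\phi^\dagger\phi$ runs inversely to $m^2$. Therefore

$$
\Big(\partial_\ell+\sum_i\beta_i\,\partial_i\Big)C=(\gamma_m-\gamma_F)\,C,\qquad
\gamma_m=\frac{d\ln m^2}{d\ln\mu^2},\quad\gamma_F=\frac{d\ln|F|^2}{d\ln\mu^2}, \tag{8}
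$$

where the sum runs over the SM couplings and $\beta_i$ is the derivative of the coupling with respect to $\ln\mu^2$.

We take $\beta_\lambda$ and $\gamma_m$ from [10] and $\gamma_F$ from [13]. Writing $\beta_\lambda=\kappa(6\lambda^2+\bar\beta)$, they are

$$
\begin{aligned}
\bar\beta&=6\lambda^2+6\lambda y_t^2-3y_t^4-\tfrac32\lambda G+\tfrac3{16}\left(3g^4+2g^2g'^2+g'^4\right),\\
\gamma_m&=\kappa\left(6\lambda+3y_t^2-\tfrac34G\right)\\
&\quad+\kappa^2\left(Y-30\lambda^2-36\lambda y_t^2+12\lambda G-\tfrac{145}{32}g^4+\tfrac{15}{16}g^2g'^2+\tfrac{557}{96}g'^4\right),\\
\gamma_F&=\kappa\left(3y_t^2-\tfrac34G\right)+\kappa^2\left(Y+6\lambda^2-\tfrac{23}{4}g^4-\tfrac94g^2g'^2+\tfrac{35}{24}g'^4\right),
\end{aligned} \tag{9}
$$

with $Y=y_t^2\left(20g_s^2-\tfrac{27}4y_t^2+\tfrac{45}8g^2+\tfrac{85}{24}g'^2\right)$. The term $Y$, and with it the strong coupling, cancels in the difference $\gamma_m-\gamma_F=6\kappa\lambda+\kappa^2\Delta$, where

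$$
\Delta=-36\lambda^2-36\lambda y_t^2+12\lambda G+\tfrac{39}{32}g^4+\tfrac{51}{16}g^2g'^2+\tfrac{139}{32}g'^4 . \tag{10}
$$

Inserting (7) into (8) gives

$$
\partial_\ell C=6\kappa\lambda+\kappa^2\left[\Delta-6\bar\beta\,(\ell+1)\right]+O(\hat g^6). \tag{11}
$$

At this order $C$ is a real quadratic polynomial in $\ell$, so ${\rm Im}\,C(\ell+i\pi)=\pi\,\partial_\ell C(\ell)$. The two-loop Wilson coefficient is then

$$
{\rm Im}\,a=-\frac{3|F|^2}{8\pi}\left[\lambda+\kappa\left(\delta-\bar\beta\ln\frac{\mu^2}{M^2}\right)+O(\hat g^6)\right], \tag{12}
$$

where $\delta=\Delta/6-\bar\beta$ is

$$
\boxed{\;\delta=3y_t^4-\frac{23}{64}g^4+\frac5{32}g^2g'^2+\frac{103}{192}g'^4+\lambda\left(\frac72G-12y_t^2-12\lambda\right).\;} \tag{13}
$$

Equation (11) can be checked on the two-loop diagrams, without using the two-loop terms of (9). Most diagrams are of the form (6) with a one-loop $\sigma$. They reduce to $I$ by means of the relation for $I_{21}$ above and

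$$
P^4I_{22}=-2(1-2\epsilon)(1+\epsilon)I,\qquad P^4I_{31}=-\epsilon(1-2\epsilon)I .
$$

With $X_1=(3g^4+6g^2g'^2+g'^4)/16$ and $X_2=(3g^4+g'^4)/16$, we find, up to $O(\epsilon^2)$:

| Insertion on the Higgs line | $\sigma(P)/I(P)$ |
|---|---|
| Higgs bubble between two cubic vertices | $-36\lambda^2$ |
| Top self-energy next to the quartic insertion | $-36\lambda y_t^2$ |
| Top loop with two background legs | $18(1-\epsilon)y_t^4$ |
| Gauge self-energy next to the quartic insertion | $(9-6\epsilon)\lambda G$ |
| Gauge self-energy containing the quartic insertion | $9\epsilon\lambda G$ |
| Gauge-boson bubble between two seagull vertices | $-(6-7\epsilon)X_1$ |
| Gauge self-energy with a background-induced gauge-boson mass | $-(12-20\epsilon)X_2$ |

The sum is $-6\bar\beta+s\epsilon$, with $s=-18y_t^4+3\lambda G+7X_1+20X_2$. For $\sigma=I(P)$, eq. (6) equals $\kappa^2e^{2\epsilon\ell}[1+3\epsilon+O(\epsilon^2)]/(2\epsilon^2)$. The counterterms inserted in the one-loop graph add $6\kappa\bar\beta(1-\epsilon)I(K)/\epsilon$, and the $\ell$-dependent poles cancel.

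The remaining divergent diagrams have simple poles, $r\,\kappa^2e^{2\epsilon\ell}/\epsilon$:

- A gauge-boson mass insertion gives $r=-6X_2$ in the lepton self-energy and $r=12X_2$ in the vertex correction. Both poles come from vanishing gauge-boson momentum. There the gauge field acts as a constant with variance $\langle A_\mu^aA_\nu^b\rangle=3\kappa\,\delta_{\mu\nu}m^2_{ab}/(4\epsilon)$, where $m_{ab}^2$ is the induced mass matrix.
- The two mirror diagrams in which both gauge bosons of a seagull vertex end on the lepton have an overall ultraviolet pole. Together they give $r=3X_1$.
- The two-loop lepton self-energy in the tree graph gives $r=-\gamma_L/2$. Here $\gamma_L=\tfrac{75}{16}g^4-\tfrac{41}{16}g'^4-\tfrac3{32}G^2$ is the two-loop lepton anomalous dimension in Landau gauge [14].

The two-loop part of $\partial_\ell C$ is thus $\kappa^2[-6\bar\beta(\ell+2)+s+2\sum r]$. It has the form (11), with

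$$
\Delta=-36\lambda^2-36\lambda y_t^2+12\lambda G+7X_1+20X_2-\gamma_L . \tag{14}
$$

This agrees with (10) in every coefficient.

It remains to insert the condensate. From [3] and eq. (2.10) of [6],

$$
\langle\phi^\dagger\phi\rangle_T=\frac{T^2}{6}\left[1-\frac{3m_H}{\pi T}+\kappa R(\mu)+O(\hat g^3)\right], \tag{15}
$$

$$
\begin{aligned}
R(\mu)={}&36\lambda+6y_t^2\ln2+G\left[6\ln\frac{2\pi T}{m_H}-1-3\gamma_E-3\frac{\zeta'(-1)}{\zeta(-1)}\right]\\
&+\frac{3\left(3g^2m_D+g'^2m_D'\right)}{2m_H}-\left(12\lambda+6y_t^2-\frac32G\right)\ln\frac{\mu e^{\gamma_E}}{4\pi T}.
\end{aligned} \tag{16}
$$

The thermal masses are

$$
m_H^2=\left(\frac\lambda2+\frac{y_t^2}4+\frac G{16}\right)T^2,\qquad m_D^2=\frac{11}6g^2T^2,\qquad m_D'^2=\frac{11}6g'^2T^2 . \tag{17}
$$

The product of (12), (15) is independent of $\mu$ through order $\hat g^4$. Indeed, its derivative with respect to $\ln\mu^2$ is proportional to $\beta_\lambda-\kappa\bar\beta+\lambda(\gamma_F-\gamma_m)$, which vanishes at this order. With all couplings evaluated at $\mu=M$, the $T^2$ term of the thermal width reads

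$$
\boxed{\;\Gamma_0=-\frac{|F|^2T^2}{8\pi k_0}\left[\lambda\left(1-\frac{3m_H}{\pi T}\right)+\frac{\delta+\lambda R(M)}{16\pi^2}+O(\hat g^5)\right].\;} \tag{18}
$$

For $\lambda(M)=0$, eq. (12) starts at order $\hat g^4$ and is next corrected at order $\hat g^6$. In that case (15) also fixes the $\hat g^5$ term, and the bracket in (18) becomes $\kappa\delta\,[1-3m_H/(\pi T)]+O(\hat g^6)$.

## 4 Twist-two operators

We now consider all higher powers of $T/M$ at order $\hat g^2$. A logarithm in a Wilson coefficient requires a loop and already costs a factor $\hat g^2$. The condensates may therefore be evaluated in the free plasma.

The correlator at this order is a sum of two-loop graphs. Terms with two thermal distributions are multiplied by tree graphs, which contain no logarithm. Terms with one distribution correspond to operators bilinear in the fields. The free condensate of such an operator is an integral over its on-shell forward matrix element. Total derivatives and operators that vanish by the free equations of motion drop out, which leaves the twist-two operators. In a neutral, unpolarized plasma only even spins contribute.

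The logarithms are again fixed by the renormalization group. They are removed from the coefficients by choosing $\mu^2=K^2$. They are thus obtained by evaluating $|F|^2$ and the operators in (4) at that scale. Since $\ln K^2\to\ln M^2-i\pi$, the contribution of spin $j\ge2$ to the width is

$$
\Gamma_j=-\frac{\pi|F|^2}{k_0}\left(\gamma_F+\frac{d}{d\ln\mu^2}\right)\left(O_L^{\,j}-O_\phi^{\,j}\right), \tag{19}
$$

with $\gamma_F$ taken at one loop.

The twist-two operators evolve with the moments $\int_0^1dx\,x^{j-1}P(x)$ of the splitting functions of the unbroken SM [15]. For gauge-singlet operators,

$$
\begin{aligned}
\frac1\kappa\frac{dO_L^{\,j}}{d\ln\mu^2}&=\frac G2\,p_{ff}\,O_L^{\,j}+p_{fV}\left(g^2O_W^{\,j}+g'^2O_B^{\,j}\right),\\
\frac1\kappa\frac{dO_\phi^{\,j}}{d\ln\mu^2}&=\left(\frac G2\,p_{\phi\phi}-3y_t^2\right)O_\phi^{\,j}+p_{\phi V}\left(g^2O_W^{\,j}+g'^2O_B^{\,j}\right)+y_t^2\,p_{\phi f}\left(O_Q^{\,j}+2O_t^{\,j}\right).
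\end{aligned} \tag{20}
$$

Here $Q$ is the third-generation quark doublet and $t$ the right-handed top quark. The multiplicities are $d_W=6$, $d_B=2$, $d_Q=12$ and $d_t=6$. With $S_j=\sum_{n=1}^j1/n$, the kernels and their moments are:

| | $P(x)$ | Moment |
|---|---|---|
| $p_{ff}$ | $\frac{1+x^2}{(1-x)_+}+\frac32\delta(1-x)$ | $\frac32+\frac1{j(j+1)}-2S_j$ |
| $p_{\phi\phi}$ | $\frac{2x}{(1-x)_+}+2\delta(1-x)$ | $2-2S_j$ |
| $p_{fV}$ | $x^2+(1-x)^2$ | $\frac{j^2+j+2}{j(j+1)(j+2)}$ |
| $p_{\phi V}$ | $2x(1-x)$ | $\frac2{(j+1)(j+2)}$ |
| $p_{\phi f}$ | $x$ | $\frac1{j+1}$ |

The Higgs self-coupling does not appear, because its one-loop contribution is independent of the Higgs momentum and affects only $j=0$.

In the free plasma, $O_i^{\,j}=d_ib_j$ for bosons and $O_i^{\,j}=d_if_j$ for fermions. The angular average of $(k_0-|\mathbf k|\cos\theta)^j$ is $M^jU_j(k_0/M)/(j+1)$, where $U_j$ is the Chebyshev polynomial of the second kind. The radial integral then gives

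$$
b_j=\frac{T^2}{4\pi^2}\,j!\,\zeta(j+2)\,U_j\!\left(\frac{k_0}M\right)\left(\frac{2T}M\right)^j,\qquad f_j=\left(1-2^{-j-1}\right)b_j . \tag{21}
$$

We insert (20) into (19). The terms $y_t^2b_j$ cancel between $\gamma_F$ and the Higgs anomalous dimension, and we obtain

$$
\begin{aligned}
\Gamma_j=-\frac{|F|^2}{16\pi k_0}\bigg\{&12y_t^2\,\frac{j-1}{j+1}f_j+G\left[\frac2{j(j+1)}-4S_j\right]f_j\\
&+G\left[4S_j-1+\frac{2(j^2-j+2)}{j(j+1)(j+2)}\right]b_j\bigg\}.
\end{aligned} \tag{22}
$$

For $j=2$ the braces equal

$$
4y_t^2f_2-\tfrac{17}3Gf_2+\tfrac{16}3Gb_2 . \tag{23}
$$

These three coefficients agree separately with the two-loop thermal calculation in eq. (6.9) of [3].

Combining (21) and (22), the power corrections at order $\hat g^2$ are

$$
\boxed{\;\sum_{j\ge2}\Gamma_j=-\frac{|F|^2T^2}{64\pi^3k_0}\sum_{j=2,4,\dots}j!\,\zeta(j+2)\,U_j\!\left(\frac{k_0}M\right)\left(\frac{2T}M\right)^j\left(u_j\,y_t^2+w_j\,G\right),\;} \tag{24}
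$$

with

$$
\begin{aligned}
u_j&=12\,\frac{j-1}{j+1}\left(1-2^{-j-1}\right),\\
w_j&=-1+\frac{2(j^2+4)}{j(j+1)(j+2)}+2^{-j}\left[2S_j-\frac1{j(j+1)}\right].
\end{aligned} \tag{25}
$$

The values $u_2=7/2$ and $w_2=3/8$ reproduce the $T^4$ term of (1). The next two terms are

$$
\begin{aligned}
\Gamma_4&=-\frac{|F|^2M^2}{8\pi k_0}\,\pi^4\left(\frac{62}{35}y_t^2-\frac{131}{1260}G\right)\left(1+\frac{4\mathbf k^2}{M^2}+\frac{16\mathbf k^4}{5M^4}\right)\frac{T^6}{M^6},\\
\Gamma_6&=-\frac{|F|^2M^2}{8\pi k_0}\,\pi^6\left(\frac{254}{7}y_t^2-\frac{512}{175}G\right)\frac{U_6(k_0/M)}7\,\frac{T^8}{M^8}.
\end{aligned} \tag{26}
$$

The gauge contribution changes sign between the $T^4$ and the $T^6$ term.

For $j\to\infty$ we have $u_j\to12$ and $w_j\to-1$. The series multiplying $y_t^2$ and $G$ therefore both diverge factorially, and (24) has to be read order by order in $T/M$. By Stirling's formula the terms are smallest at $j\approx(k_0-|\mathbf k|)/(2T)$. There they are of size $e^{-(k_0-|\mathbf k|)/(2T)}$, up to powers. This is also the size of the Bose and Pauli factors of the two-body decay, which the expansion omits.

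## 5 Conclusions

The thermal width of a heavy Majorana neutrino is the sum of (18) and (24). The $T^2$ term is now complete through order $\hat g^4$, and the terms of order $\hat g^2$ are known at every power of $T/M$. In the counting $T^2\sim\hat g^2M^2$, the thermal width is complete through order $\hat g^6|F|^2M$, which is the order of the last term in (1).

To see the size of the new terms, take $\lambda(M)=0$, $y_t=g=0.56$ and $g'=0.41$. These values are representative of $M\sim10^{10}$ GeV [10]. For a neutrino at rest, including the $\hat g^5$ term given below (18),

$$
\Gamma\approx-\frac{|F|^2M}{8\pi}\left[1.1\times10^{-3}\,\frac{T^2}{M^2}+0.50\,\frac{T^4}{M^4}+43\,\frac{T^6}{M^6}+\dots\right]. \tag{27}
$$

Of these three terms, (1) contains only the second. The two-loop term exceeds it for $M\gtrsim21\,T$, and the $T^6$ term exceeds it for $M\lesssim9\,T$. The large higher-order coefficients are in line with the numerical finding of [8] that the truncated expansion becomes accurate only for $M\gtrsim15\,T$.

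The new terms change the thermal width substantially, but the thermal width itself remains small. In this example it is below $10^{-5}$ of the vacuum width at $M=20\,T$. We have not computed the $\hat g^4$ correction to the vacuum width, which would be needed for the total rate at this accuracy. Nor have we computed the $\hat g^4T^4$ term, which requires the two-loop mixing of the spin-two operators and the scalar operators of dimension four.
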